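\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Proposition}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[subsubsection]{Remark}

\def\Z{\mathbb{Z}}
\def\W{\mathbb{W}}
\def\F{\mathbb{F}_2}
\def\FF{\mathbb{F}}
\def\A{\mathcal{A}}
\def\H{\mathrm{H}}
\def\E{\mathrm{E}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\ovk{\overline{\kappa}}
\def\EG{E_C^{hG_{24}}}
\def\cT{\mathcal{T}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}

\begin{document}
\title{The module structure of the homotopy groups of $\EG\wedge A_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
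\noindent
Let $A_1$ be one of the four Davis--Mahowald spectra whose mod $2$ cohomology is
free of rank one over $\A(1)$. Pham computed the $\E_\infty$-term of the homotopy
fixed point spectral sequence for $\EG\wedge A_1$. We solve all of its extension
problems: we determine the homotopy groups as abelian groups and as a module over
$\pi_*\EG$. The exponent is always exactly $4$, and the groups tell the four
spectra apart, although the $\E_\infty$-term takes only two values.
\end{abstract}

\tableofcontents

\section*{Introduction}

Chromatic homotopy theory studies a finite spectrum through its
$K(n)$-localisations. At height $2$ and the prime $2$, a basic tool is the
topological duality resolution of Bobkova and Goerss \cite{BG18}. Its first and
last terms are suspensions of $\EG$, where $E_C$ is the Morava $E$-theory of the
curve $C:y^2+y=x^3$ over $\FF_4$ and $G_{24}$ is the automorphism group of $C$.
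The maps of the resolution are linear over $\pi_*S^0$. One therefore wants to know
the homotopy of its terms with all products, and not only up to filtration.

Natural test objects are the type $2$ spectra $A_1$ of Davis and Mahowald
\cite{DM81}. They are the cofibers of the $v_1$-self maps of
$Y=V(0)\wedge C_\eta$, and they come in four versions $A_1[ij]$ with
$i,j\in\{0,1\}$. Here $i=1$ when $Sq^4$ is nonzero on $\H^0$, and $j=1$ when $Sq^4$
is nonzero on $\H^2$ \cite{BEM17}.

Pham \cite{Pha22} computed the $\E_\infty$-term of the homotopy fixed point
spectral sequence for $\EG\wedge A_1$ as a module over
$\FF_4[\Delta^{\pm8},\ovk,\nu]/(\ovk\nu)$. It depends only on $i+j$ modulo $2$.
He went on to study the duality spectral sequence \cite{Pha19} and to prove that
$\pi_*A_1\to tmf_*A_1$ is onto \cite{Pha23}. These results lie behind the new
infinite families of \cite{BBQ}. The groups $tmf_*V(0)$ and $tmf_*Y$, with their
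exotic extensions, are studied in \cite{BBPX22}. For $A_1$, Pham points out that
there are exotic $\nu$-extensions and suggests two ways of finding them
\cite[Remark 5.3.21]{Pha22}; we claim no priority for those. As far as we know,
neither the additive structure nor the module structure has been determined.

Here are our main results. Let $\W$ be the ring of Witt vectors of $\FF_4$, and let
$r(m)$ be the $\FF_4$-dimension of Pham's $\E_\infty$-term in stem $m$.

\begin{thm}\label{thm:add}
The group $\pi_m(\EG\wedge A_1)$ is isomorphic to $\W/4\oplus\FF_4^{\,r(m)-2}$ if
the residue of $m$ modulo $192$ appears in the following table, and to
$\FF_4^{\,r(m)}$ otherwise.
\[
\begin{array}{l|l}
A_1[00]& 23,\ 71,\ 122,\ 170\\
A_1[11]& 6,\ 54,\ 105,\ 153\\
A_1[01]& 65,\ 80,\ 96,\ 111\\
A_1[10]& 6,\ 23,\ 54,\ 65,\ 80,\ 96,\ 111,\ 122,\ 153,\ 170
\end{array}
\]
\end{thm}

\begin{thm}\label{thm:mod}
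The $\pi_*\EG$-module $\pi_*(\EG\wedge A_1)$ has explicit additive generators over
$\W$, numbering $200$ per period if $i=j$ and $192$ if $i\neq j$, on which the
action of all forty algebra generators of $\pi_*tmf$ is given by Theorem
\ref{main}. In particular, $\epsilon$, $\kappa$ and $c_4$ act as zero.
\end{thm}

\noindent
The formulas of Theorem \ref{main} are equalities in homotopy. They do not merely
hold modulo higher filtration.

\begin{cor}\label{cor:four}
The four graded groups $\pi_*(\EG\wedge A_1[ij])$ are pairwise non-isomorphic,
even after a shift of degrees. Hence no two of the spectra $L_{K(2)}A_1[ij]$ are
equivalent up to suspension.
\end{cor}

We do not compute $\pi_*L_{K(2)}A_1$. That would also require the differentials of
the duality spectral sequence, which are not addressed here.

The key point of the proof is the following. The element $\ovk$ is nilpotent, but
the class $g$ that detects it is not. So the local cohomology at $g$ of the Adams
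$\E_2$-term is a second algebraic approximation to $tmf_*A_1$, and almost all
hidden products are visible in its pairing with the Adams $\E_2$-term. This is
akin to the use of the Tate spectral sequence in \cite{BO16}, one of the methods
suggested by Pham. Localisation at $g$ is taken from \cite{DM82,BMQ23}. We use the
synthetic language of \cite{Pst23,BHS23}, which was applied to $tmf$ in
\cite{Mar}.

Section \ref{s1} recalls what we need about $tmf$. In Section \ref{s2} we find
chain-level formulas in the Davis--Mahowald complex and compute the pairing. In
Section \ref{s3} we pass from algebra to homotopy. Section \ref{s4} states the
module structure and settles the remaining products with Toda brackets.

\medskip\noindent
\textbf{Convention and Notation.} Spectra are completed at $2$. We put $T=tmf$,
$N=T\wedge A_1[ij]$ and $\lambda=i+j$. Coefficients such as $\lambda$ and $1+j$
are read modulo $2$. For a finite spectrum $F$, we write $\Ext(T\wedge F)$ for the
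Adams $\E_2$-term $\Ext_{\A(2)}(\H^*F,\F)$. A class in stem $m$ and Adams
filtration $s$ has \emph{bidegree} $(a,b)$, where
\[ m=5a+6b,\qquad s=a+b. \]
We call $a$ its \emph{weight} and $b$ its \emph{column}. Raising the filtration by
one within a stem adds $(6,-5)$, and $d_r$ has bidegree $(6r+1,-5r-1)$. Statement
numbers in \cite{Pha22} refer to the arXiv version.

\section{Recollection on topological modular forms}\label{s1}

\subsection{The Adams spectral sequence for $tmf$}

We use the following facts from \cite[Chapters 3, 5 and 9]{BR21}.

\medskip\noindent
\textbf{(T1)} The algebra $\Ext(T)$ vanishes in negative weights. It contains
classes
\[
\begin{array}{cccccc}
h_0&h_1&h_2&c_0&d_0&\delta\\
(6,-5)&(5,-4)&(3,-2)&(10,-7)&(10,-6)&(10,-3)\\[4pt]
\alpha&\beta&g&\gamma&w_2\\
(6,-3)&(3,0)&(4,0)&(5,0)&(0,8)
\end{array}
\]
with $h_0\beta=h_2\alpha$, $h_1g=h_2^2\beta$ and $h_2g=0$. Moreover
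$\Ext(T)[g^{-1}]=\F[u^{\pm1},v_1,w_2]$, where $u=h_{2,1}$ has bidegree $(1,0)$ and
$v_1$ has bidegree $(4,-3)$; see also \cite[Section 3]{BMQ23}. In this
localisation $h_0,h_1,h_2,c_0,\delta$ vanish, and
\[ \beta=u^3,\quad g=u^4,\quad \gamma=u^5,\quad \alpha=u^2v_1,\quad d_0=u^2v_1^2. \]

\noindent
\textbf{(T2)} The classes $g,\gamma,w_2^4$ are permanent cycles, $d_2(\alpha)$ is a
multiple of $h_2$, and
\[ d_2(w_2)=\alpha\beta g,\qquad d_3(w_2^2)=\beta g^4. \]

\noindent
\textbf{(T3)} The $\Z_2$-algebra $\pi_*T$ has forty generators. These are $\ovk$,
$\eta_1$, $\Delta^8$, detected by $g$, $\gamma$, $w_2^4$; the elements
$C_0,\dots,C_7$, of weight $24$; and the elements in the following table, to which
we have added $2$. A pair listed in one entry corresponds to $l=0,2$. Otherwise
$0\le l\le3$.
\[
\begin{array}{c|c||c|c}
\text{element}&\text{detected by}&\text{element}&\text{detected by}\\ \hline
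2,\ D_4&h_0w_2^l&\nu_1,\ \nu_5&\alpha\beta w_2^l\\
\eta,\ \eta_4&h_1w_2^l&\epsilon_1,\ \epsilon_5&(\alpha g+\delta)w_2^l\\
\nu_{2l}\ \ (\nu_0=\nu)&h_2w_2^l&\kappa,\ \kappa_4&d_0w_2^l\\
\epsilon,\ \epsilon_4&c_0w_2^l&D_2,\ D_6&h_0^2w_2^{l+1}\\
B_{2l}&c_0w_2^l&D_{2l+1}&h_0\alpha^2w_2^l\\
B_{2l+1}&\delta w_2^l&&
\end{array}
\]
Our $B_k$ is the element $\widetilde B_k$ of \cite{BR21}. Its modular form is
$c_4\Delta^k$.

\medskip\noindent
\textbf{(T4)} We have $\pi_mT=0$ for $m=30,31,126,127,171$ and for $m\equiv23$
modulo $24$. The groups $\pi_{51}T$, $\pi_{99}T$, $\pi_{123}T$, $\pi_{147}T$ are
cyclic on $\nu_2,\nu_4,\nu_5,\nu_6$. The groups $\pi_{75}T$ and
$\pi_{25}T/\eta\pi_{24}T$ have order $2$, with generators $\eta_1^3$ and $\eta_1$.
The torsion subgroups of $\pi_{32}T$ and $\pi_{128}T$ have order $2$, with
generators $\epsilon_1$ and $\epsilon_5$.

\medskip
By \cite[Corollary 5.1.3]{Pha22}, there is a $\pi_*T$-linear isomorphism
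\begin{equation}\label{compare}
\pi_*(\EG\wedge A_1)\cong\W\otimes_{\Z_2}\pi_*N[\Delta^{-8}].
\end{equation}
The ring $\pi_*\EG$ is the completion of $\W\otimes\pi_*T[\Delta^{-8}]$ at
$(2,B_0)$. It is therefore enough to determine the $\pi_*T$-module $\pi_*N$.

\subsection{Localisation at $g$}

Let $X$ be $T$ or $N$, and let $\cX$, that is $\cT$ or $\cN$, be its
$\H\F$-synthetic analogue \cite{Pst23}. We index its homotopy by bidegrees, so
$\tau$ has bidegree $(-6,5)$. We have $\pi_{*,*}(\cX/\tau)=\Ext(X)$, the
$\tau$-Bockstein spectral sequence is the Adams spectral sequence, and inverting
$\tau$ gives back $X$. An element of $\pi_*X$ detected by a class $x$ has a lift to
$\pi_{*,*}\cX$ that reduces to $x$ \cite[Theorem 9.19]{BHS23}. We write such lifts
in bold.

Let $\mathbf g$ be a lift of $\ovk$, and form the fiber sequence
\[ \Gamma\cX\longrightarrow\cX\longrightarrow L\cX=\cX[\mathbf g^{-1}]. \]
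Its connecting map $\partial$ has bidegree $(7,-6)$. As $\ovk$ is nilpotent, a
power of $\tau$ vanishes on $L\cX$. An element of $\pi_{*,*}\Gamma\cX$ has a
\emph{realisation} in $\pi_*X$, and a \emph{reduction} in
$\Gamma\Ext(X):=\pi_{*,*}(\Gamma\cX/\tau)$. Both are compatible with the pairing
$\Gamma\cT\otimes\cN\to\Gamma\cN$.

The Bockstein spectral sequence of $L\cX$ is the $g$-localised Adams spectral
sequence. So $\tau^k\pi_{*,*}L\cX/\tau^{k+1}\pi_{*,*}L\cX$ is the group of its
permanent cycles modulo the images of the $d_r$ with $r\le k+1$.

\begin{Lemma}\label{LT}
The group $\pi_{*,*}L\cT$ is killed by $\tau^2$, and $\tau\pi_{*,*}L\cT$ has basis
$\tau u^aw_2^{4k}$ with $a\in\Z$ and $k\geq0$. In particular, nonzero multiples of
$\tau$ occur only in columns congruent to $5$ modulo $32$.
\end{Lemma}
\begin{proof}
By (T1) and (T2), $u$ and $v_1$ are $d_2$-cycles and $d_2(w_2)=u^9v_1$. Hence
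$\E_3=\F[u^{\pm1},w_2^2]$. Then $d_3(w_2^2)=u^{19}$ has image
$\F[u^{\pm1},w_2^4]$, and $\E_4=0$.
\end{proof}

The next lemma is a form of the Mahowald trick; compare \cite{LWX}.

\begin{Lemma}\label{trick}
Let $\mathbf y\in\pi_{*,*}\cX$, and suppose that its image in $L\cX$ is the
$\tau$-Bockstein of $z\in\Ext(X)[g^{-1}]$. Then $\tau\mathbf y$ lifts to an element
of $\pi_{*,*}\Gamma\cX$ with reduction $\partial z$.
\end{Lemma}
\begin{proof}
The class $z$ is given by a null-homotopy of $\tau\mathbf y$ in $L\cX$, and this
null-homotopy defines the lift. Modulo $\tau$, the element $\tau\mathbf y$ has a
canonical null-homotopy. The two null-homotopies differ by $z$.
\end{proof}

\section{The Davis--Mahowald complex for $A_1$}\label{s2}

\subsection{Chain-level formulas}

Let $R=\F[y_1,y_2,y_3]$, with generators in bidegrees $(3,-2)$, $(1,0)$, $(0,1)$.
The Milnor basis element $Sq(r_1,r_2)$ acts on $R$ as the coefficient of
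$t_1^{r_1}t_2^{r_2}$ in the ring homomorphism
\[ y_1\mapsto y_1,\qquad y_2\mapsto y_2+t_1^2y_1,\qquad
   y_3\mapsto y_3+t_1y_2+t_2y_1, \]
and $Q_2$ acts as zero. Put $P=Sq(0,2)=[Sq^2,Sq^4]$.

Davis and Mahowald's multiplicative resolution of $\F$ is
$E(\zeta_1^4,\zeta_2^2,\zeta_3)\otimes R$, where $d$ sends the three exterior
generators to $y_1,y_2,y_3$; see \cite{DM82} and \cite[Section 2]{Pha22}. For
finite $\A(2)$-modules $M$ and $K$, the zero line of the resulting spectral
sequence is the complex $\Hom_{\A(1)}(M,R\otimes K)$ with differential
\begin{equation}\label{dgen}
df=y_1[Sq^4,f]+y_2[P,f]+y_3[Q_2,f].
\end{equation}
Indeed, $Sq^4,P,Q_2$ are dual to the exterior generators. They act on
$\A(1)$-linear maps by commutators, because the middle terms of their coproducts
lie in $\A(1)\otimes\A(1)$. The homology of this complex maps to
$\Ext_{\A(2)}(M,K)$ compatibly with tensor products, and the map is an isomorphism
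if $M$ is $\A(1)$-free. For $M=K=\F$, the cycles $y_1$, $y_2^3+y_1y_3^2$, $y_2^4$,
$y_3^8$ represent $h_2,\beta,g,w_2$ \cite[Section 3.1]{Pha22}.

From now on $M=\H^*A_1$, with generator $e$. By the definition of $i$ and $j$,
\begin{equation}\label{rel}
Sq^4e=i\,Sq(1,1)e,\qquad Pe=\lambda\,Sq(3,1)e,\qquad Q_2e=0.
\end{equation}
Evaluation at $e$ identifies the complex with $R\otimes K$, and \eqref{dgen}
becomes
\begin{equation}\label{dA}
d=y_1\bigl(Sq^4+iSq(1,1)\bigr)+y_2\bigl(P+\lambda Sq(3,1)\bigr)+y_3Q_2 .
\end{equation}
On $R$ the operations $Sq(1,1)$ and $Sq(3,1)$ vanish, so $d=y_1Sq^4+y_2P$. All
boundaries are divisible by $y_1$, and
\begin{equation}\label{bdry}
\begin{gathered}
d(y_2^2)=y_1^3,\qquad d(y_3^2)=y_1^2y_2,\qquad d(y_3^4)=y_1y_2^4,\\
d(y_2^2y_3^2)=y_1^2\beta,\qquad d(y_2^3y_3^2)=y_1^3y_2y_3^2 .
\end{gathered}
\end{equation}
Also, $d(y_3r)=y_3\,d(r)$ if $r$ involves only even powers of $y_3$.

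\begin{Lemma}\label{ops}
The classes $h_0,h_1,\alpha$ act on $R$ by the chain maps
\begin{align*}
h_0(r)&=y_1(Sq^3+iQ_1)r+\lambda y_2Sq(2,1)r,\\
h_1(r)&=y_1Sq^2r,\\
\alpha(r)&=y_3^2h_0(r)+y_2^2\bigl(iy_1Sq^1+y_2Q_1+\lambda y_2Sq^3\bigr)r+y_1^2y_3r .
\end{align*}
The formula for $\alpha$ also holds on $R\otimes K$.
\end{Lemma}
\begin{proof}
Let $K$ be $\H^*V(0)$ or $\H^*C_\eta$, with basis $1,s$. The coefficient of $s$ in
$d(r\otimes1)$ gives the connecting homomorphism, which is multiplication by $h_0$
or $h_1$. The first two formulas now follow from \eqref{dA}.

Let $U\subset\H^*(\mathbb{RP}^\infty)$ be the $\A(2)$-submodule with basis
$t,t^2,t^4,t^8$, and let $U'$ be spanned by the last three elements. The map
$\phi:U'\to R$ that sends them to $y_3^2,y_2^2,y_1^2$ is $\A(2)$-linear, hence a
cycle. Its connecting image $\alpha'$ lies in
$\Ext^{3,15}_{\A(2)}(\F,\F)=\{0,\alpha\}$.

Let $f$ be a cycle with $f(e)=r$. Extend $f\phi$ to an $\A(1)$-linear map $F$ on
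$M\otimes U$ by $F(e\otimes t)=0$. Then $\alpha'f$ is represented by
$(dF)(e\otimes t)$. By \eqref{rel} and the coproduct formula,
\begin{align*}
(Sq^4+iSq(1,1))(e\otimes t)&=(Sq^3+iQ_1)e\otimes t^2+iSq^1e\otimes t^4,\\
(P+\lambda Sq(3,1))(e\otimes t)&=\lambda Sq(2,1)e\otimes t^2
  +(Q_1+\lambda Sq^3)e\otimes t^4,\\
Q_2(e\otimes t)&=e\otimes t^8.
\end{align*}
Applying $F$ and multiplying by $y_1,y_2,y_3$ gives the stated expression. For
$r=1$ it equals $y_1^2y_3$. This is not a boundary, since $R$ has no monomial of
degree $2$ in stem $13$. So $\alpha'=\alpha$.
\end{proof}

Call a column $b$ \emph{occupied} if $b\equiv0,1,2,3$ modulo $8$. Put
\[ I_b=\{0,1,3,4,5,\dots\}\ \text{ for } b\equiv0,1,\qquad
   I_b=\{1,4,5,6,\dots\}\ \text{ for } b\equiv2,3. \]
In our notation, Pham's computation of the homology of $R$ reads as follows.

\begin{Proposition}[{\cite[Proposition 3.2.5]{Pha22}}]\label{E2}
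The group $\Ext(N)$ has a basis consisting of the following classes.
\begin{itemize}
\item[(a)] Classes $x_{a,b}$ of bidegree $(a,b)$, for $b\ge0$ occupied and
$a\in I_b$, represented by cycles congruent to $y_2^ay_3^b$ modulo $y_1$. They
satisfy $gx_{a,b}=x_{a+4,b}$ and $w_2x_{a,b}=x_{a,b+8}$.
\item[(b)] For each $x_{a,b}$ with $a\le3$, of stem $m$, the class
$n_{m+3}=h_2x_{a,b}$. If $m\equiv0,6,17,23$ modulo $48$, also the class
$n_{m+6}=h_2^2x_{a,b}$.
\end{itemize}
All other products of basis elements with $h_2$ vanish. The eight classes
$x_{a,b}$ with $a,b\le3$ are represented by $1,y_2,\beta,y_2y_3^2$ and their
products with $y_3$.
\end{Proposition}

Thus $n_m$ is defined for
\[ m\equiv3,6,8,9,12,14,18,20,23,24,26,29\pmod{48}. \]
These classes are killed by $g$ and have weights between $3$ and $7$. The
localisation $\Ext(N)[g^{-1}]$ has basis $x_{a,b}=u^ax_{0,b}$, with $a\in\Z$ and
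$b\geq0$ occupied. A class in it is determined by the residue modulo $y_1$ of any
representative. By Lemma \ref{ops}, $\alpha(r)\equiv\lambda y_2^3Sq^3r$ modulo
$y_1$. Therefore
\begin{equation}\label{v1}
v_1x_{a,b}=\begin{cases}\lambda x_{a+4,b-3}&\text{if }b\equiv3\pmod8,\\
0&\text{otherwise.}\end{cases}
\end{equation}
This recovers \cite[Proposition 3.3.7]{Pha22}, and shows that $v_1^2$ acts as zero.

\subsection{Products in local cohomology}

For $\theta\in\{h_0,h_1,h_2,c_0,\delta\}$, choose a lift
$\hat\theta\in\Gamma\Ext(T)$. The choice does not affect products with $\Ext(N)$.
Indeed, two lifts of a class differ by some $\partial z$, and
$(\partial z)x=\partial(zx)$. A monomial $u^pv_1^qw_2^k$ lies in column $8k-3q$,
and it acts as zero if $q\geq2$. This proves the following.
\begin{itemize}
\item[$(*)$] In columns not congruent to $2$ or $7$ modulo $8$, two elements of
$\Gamma\Ext(T)$ with the same image in $\Ext(T)$ act in the same way on $\Ext(N)$.
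\end{itemize}

Define $\hat n_{m+3}=\hat h_2x_{a,b}$ and $\hat n_{m+6}=h_2\hat h_2x_{a,b}$ in the
situation of Proposition \ref{E2}(b). Then $\Gamma\Ext(N)$ has a basis consisting
of the $\hat n_m$ and of the classes $\partial x_{p,q}$ with $p\notin I_q$. We read
$\partial x_{p,q}$ as zero if $q$ is not occupied or if $p\in I_q$. Since
$\partial x_{p,q}$ has bidegree $(p+7,q-6)$,
\begin{equation}\label{vanish}
\Gamma\Ext(N)\ \text{vanishes in weights greater than }10.
\end{equation}

For $0\leq c\leq3$, define two coefficients by
\begin{equation}\label{coef}
\sigma_{a,c}=\begin{cases}j&(a,c)=(1,1),\\1+i&(a,c)=(3,1),\\1&\text{otherwise,}
\end{cases}\qquad
\rho_{a,c}=\begin{cases}i&(a,c)=(0,1),\\1+j&(a,c)=(1,3),\\0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{Proposition}\label{pairing}
Let $0\le c\le3$ and $a\in I_c$, and put $m=5a+6c$.
\begin{itemize}
\item[(a)] If $a\ge4$, then $\hat h_2x_{a,c}=0$. For
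$k\in\{6,8,12,14,18,23,24,29\}$ we have $h_2\hat n_k=\partial x_{p,q}$, where
$5p+6q=k+4$ and $0\le p,q\le3$.
\item[(b)] $\hat h_1x_{a,c}=\partial x_{a-2,c+2}$, plus $\hat n_{m+1}$ if $a=1$.
\item[(c)] $\hat h_0x_{a,c}=\sigma_{a,c}\,\partial x_{a-1,c+1}+\rho_{a,c}\,\hat n_m$.
\item[(d)] $\hat c_0x_{a,c}=0$. Also $\hat\delta x_{a,c}=0$, except that
$\hat\delta x_{0,0}$ is a multiple of $\partial x_{3,3}$.
\end{itemize}
\end{Proposition}
\begin{proof}
Modulo $\tau$ the synthetic category is algebraic \cite{Pst23}, so $\Gamma\Ext(N)$
is the homology of the fiber of $R\to R[y_2^{-4}]$. A cycle of the fiber is a pair
$(r,r')$ with $dr=0$ and $dr'=r$. If $r=dr''$, it represents $\partial(r'+r'')$.
By \eqref{bdry}, $\hat h_2$ sends a cycle $r$ to $(y_1r,\,y_2^{-4}y_3^4r)$.

(a) For $a\geq4$ we have $h_2x_{a,c}=0$, and $\partial x_{a-4,c+4}=0$ because
column $c+4$ is not occupied. This gives the first claim, and hence
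$g\hat n_k=0$ for all $k$. The second component of the pair representing
$h_2\hat n_k$ is divisible by $y_1$. By \eqref{bdry}, the first is the boundary of
$y_2^2$, $y_3^2$, $y_2^2y_3^2$, $y_2^3y_3^2$ for $k=6,8,18,23$. It is the boundary
of $y_3$ times these for $k=12,14,24,29$.

(b) By Lemma \ref{ops}, $h_1x_{1,c}=n_{6c+6}$, and there is no class $n_k$ in the
bidegree of the other products. The class $\partial x_{a-2,c+2}$ is nonzero only
for $c\le1$ and $a\in\{0,1,4,5\}$. By $(*)$, $g\hat h_1$ acts as
$\beta h_2\hat h_2$. Using $\beta x_{0,c}=x_{3,c}$ and (a), we get
\[ g\hat h_1x_{a,c}=\partial x_{a+2,c+2}\neq0\qquad(a,c\le1). \]
This settles $a=4,5$. It also settles $a=0,1$, because $g\hat n_k=0$.

(c) A class $n_k$ lies in the bidegree of the product only for $x_{0,1}$ and
$x_{1,3}$. Lemma \ref{ops} gives
\[ h_0(y_3)=iy_1^2,\qquad
   h_0(y_2y_3^3)=(1+j)y_1^2y_2y_3^2+(1+\lambda)\,d(y_3^4), \]
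which determines $\rho_{a,c}$. The class $\partial x_{a-1,c+1}$ is nonzero only for
\[ (a,c)=(0,0),\ (0,1),\ (1,1),\ (1,2),\ (3,0),\ (3,1),\ (4,2),\ (4,1). \]
By $(*)$, $\beta\hat h_0$ acts as $\alpha\hat h_2$. For the first four classes,
Lemma \ref{ops} and \eqref{bdry} give the following table.
\[
\begin{array}{l|l|l|l}
r&\alpha(r)&y_1\alpha(r)\text{ is the boundary of}&\beta\hat h_0r\\ \hline
1&y_1^2y_3&y_2^2y_3&\partial x_{2,1}\\
y_3&(1+i)y_1\beta&(1+i)y_2^2y_3^2&(1+i)\partial x_{2,2}\\
y_2y_3&jy_1^2y_2y_3^2+(1+j)y_1y_2^4&jy_2^3y_3^2+(1+j)y_1y_3^4&j\,\partial x_{3,2}\\
y_2y_3^2&y_1^2y_2y_3^3&y_2^3y_3^3&\partial x_{3,3}
\end{array}
\]
The second component $y_2^{-4}y_3^4\alpha(r)$ does not contribute, as it is
divisible by $y_1$. Since
$\beta\hat n_6=h_2\hat n_{18}=\partial x_{2,2}$, the last column determines the
first four products. The others follow from $x_{3,0}=\beta x_{0,0}$,
$x_{3,1}=\beta x_{0,1}$, $x_{4,2}=\beta x_{1,2}$ and $x_{4,1}=gx_{0,1}$.

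(d) By \eqref{vanish} we may assume $a=0$, so $c\le1$. The two products are
multiples of $\partial x_{3,c-1}=0$ and of $\partial x_{3,c+3}$.
\end{proof}

\section{The Adams spectral sequence for $tmf\wedge A_1$}\label{s3}

\subsection{The $\E_\infty$-term}

The content of this subsection is equivalent to results of \cite{Pha22}. We give a
short proof in our notation. We divide the occupied columns according to their
residues modulo $32$:
\[
\begin{array}{c|c|c|c}
&\text{long}&\text{short}&\text{source}\\ \hline
\lambda=0&0,1,2,3,8,9,10,11&\text{none}&16,17,18,19,24,25,26,27\\
\lambda=1&1,2,3,8,9,10&0,16&11,27,17,18,19,24,25,26
\end{array}
\]
Put
\[
J_b=\begin{cases}
\{0,1,3,4,\dots,18,21\}&b\text{ long},\ b\equiv0,1\pmod8,\\
\{1,4,5,\dots,19,21,22\}&b\text{ long},\ b\equiv2,3\pmod8,\\
\{0,1,3,4,\dots,13,15,16\}&b\text{ short},\\
\emptyset&\text{otherwise.}
\end{cases}
\]

\begin{Proposition}\label{Einf}
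The only differentials in the Adams spectral sequence for $N$ are
\[ d_2x_{a,b+11}=x_{a+13,b}\ \ (b\text{ short}),\qquad
   d_3x_{a,b+16}=x_{a+19,b}\ \ (b\text{ long}). \]
The $\E_\infty$-term has basis the $n_m$ and the $x_{a,b}$ with $a\in J_b$. In
particular, it vanishes in weights greater than $22$.
\end{Proposition}
\begin{proof}
Every class of $\Ext(N)$ is a sum of classes $w_2^kz$ with $z$ in a column at most
$3$. The target of a differential has weight at least $13$, so it lies in a
nonnegative column. Hence $d_2z=0$, and
$d_2(w_2^kz)=k\,w_2^{k-1}\alpha\beta gz$. This is evaluated by \eqref{v1}.
Likewise, $d_3$ vanishes on the columns at most $11$, and it is then determined by
$d_3(w_2^2)=\beta g^4$. The resulting $\E_4$-term lies in weights from $0$ to $22$,
while longer differentials raise the weight by at least $25$.
\end{proof}

The same formulas hold after inverting $g$, now for all $a\in\Z$, and there
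$\E_4=0$. So for a lift $\mathbf x\in\pi_{*,*}L\cN$ of $x_{a,b}$ we have
\begin{equation}\label{tors}
\tau\mathbf x\neq0=\tau^2\mathbf x\ \ (b\text{ long}),\qquad
\mathbf x\neq0=\tau\mathbf x\ \ (b\text{ short}).
\end{equation}

\subsection{From local cohomology to homotopy}

The elements $C_k$ have weight $24$, so they annihilate $\pi_*N$. Apart from
$\ovk$, $\eta_1$ and $\Delta^8$, the other generators are covered by the next
lemma.

\begin{Lemma}\label{lifts}
Add $\ovk^4$ to $B_3$ if necessary. Then each element $\theta$ in the table of
\textup{(T3)} is the realisation of an element of $\pi_{*,*}\Gamma\cT$. For $D_k$
with $k\neq4$, this element has weight $12$. In the other cases, its reduction acts
on $\Ext(N)$ as follows.
\[
\begin{array}{c|c|c||c|c|c}
\theta&\text{action}&\text{weight}&\theta&\text{action}&\text{weight}\\ \hline
2,\ D_4&w_2^l\hat h_0&6&B_{2l+1}&w_2^l\hat\delta&10\\
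\eta,\ \eta_4&w_2^l\hat h_1&5&\nu_1,\ \nu_5&\partial(u^{-4}w_2^{l+1})&3\\
\nu_{2l}&w_2^l\hat h_2&3&\epsilon_1,\ \epsilon_5&\partial(u^{-3}w_2^{l+1})&4\\
\epsilon,\ \epsilon_4,\ B_{2l}&w_2^l\hat c_0&10&\kappa,\ \kappa_4&
\partial(u^{-7}v_1w_2^{l+1})&4
\end{array}
\]
\end{Lemma}
\begin{proof}
Suppose first that the class detecting $\theta$ vanishes after inverting $g$. Then
the image of $\boldsymbol\theta$ in $L\cT$ is divisible by $\tau$. For $D_{2l+1}$,
of weight $18$, we lift $\tau\boldsymbol\theta$, whose image is zero by Lemma
\ref{LT}. For the other elements of this kind, that lemma shows that the image of
$\boldsymbol\theta$ itself is zero, except perhaps for $B_3$. There it is $0$ or
$\tau\mathbf g^4$, and we correct $B_3$ accordingly. So $\boldsymbol\theta$ lifts
to $\Gamma\cT$, and $(*)$ identifies the action.

For $\nu_1,\nu_5,\epsilon_1,\epsilon_5,\kappa,\kappa_4$, Lemma \ref{LT} shows that
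$\tau\boldsymbol\theta$ vanishes in $L\cT$. Hence the image of
$\boldsymbol\theta$ is the Bockstein of a class $z$, and $d_2z$ is the
localisation of the class detecting $\theta$. Since $d_2(w_2)=u^9v_1$, the class
$z$ contains the monomial displayed. Any other monomial of that bidegree is
divisible by $v_1^8$ and acts as zero. Now apply Lemma \ref{trick}.
\end{proof}

Choose elements $x_{a,b}\in\pi_*N$, for $b\geq0$ and $a\in J_b$, that are detected
by the classes of the same name and satisfy $\Delta^8x_{a,b}=x_{a,b+32}$.
\emph{From now on, an element $x_{a,b}$ of homotopy with $a\notin J_b$ means zero.}
For $a,c\le3$ with $a\in I_c$, for $m=5a+6c$ and for $0\le l\le3$, define
\[ n_{48l+m+3}=\nu_{2l}x_{a,c},\qquad
   n_{48l+m+6}=\nu\nu_{2l}x_{a,c}\ \ (m=0,6,17,23), \]
and put $n_{m+192}=\Delta^8n_m$. By Proposition \ref{Einf}, each element of
$\pi_*N$ is uniquely a sum of distinct elements $x_{a,b}$ and $n_m$. Finally, put
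\begin{equation}\label{bracket}
[p,q]=\begin{cases}
x_{p+19,\,q-16}&\text{if }q-16\text{ is long},\\
x_{p+13,\,q-11}&\text{if }q-11\text{ is short},\\
0&\text{otherwise.}\end{cases}
\end{equation}
Note that $[p,q]=0$ if $q$ is not occupied or if $p\in I_q$. For a sum $\bar\xi$ of
distinct basis elements of $\Gamma\Ext(N)$, let $[\bar\xi]\in\pi_*N$ be obtained by
replacing $\hat n_m$ by $n_m$ and $\partial x_{p,q}$ by $[p,q]$.

\begin{Proposition}\label{real}
Let $\xi\in\pi_{a,b}\Gamma\cN$ have reduction $\bar\xi$, where $a\ge3$. Then the
realisation of $\xi$ is $[\bar\xi]$ or $[\bar\xi]+[a-1,b+1]$. In particular, it is
$[\bar\xi]$ if $a\ge5$.
\end{Proposition}
\begin{proof}
We first show that each basis element of weight at least $3$ has a lift to
$\pi_{*,*}\Gamma\cN$ with the prescribed realisation. For $\hat n_m$ this follows
from Lemma \ref{lifts} and the definition of $n_m$.

Consider $\partial x_{p,q}$, so that $p\geq-4$ and $p\notin I_q$. If $q$ is long or
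short, then $x_{p,q}$ lifts to some $\mathbf z\in\pi_{*,*}L\cN$. The element
$\partial\mathbf z$ has realisation zero, as required. If $q$ is a source column,
then $[p,q]$ is one of our generators. Let $\mathbf x$ be a lift of it. Put
$\mathbf y=\tau\mathbf x$ if its column is long, and $\mathbf y=\mathbf x$ if its
column is short. By \eqref{tors}, the image of $\mathbf y$ in $L\cN$ is nonzero and
killed by $\tau$. So it is the Bockstein of $x_{p,q}$, the only nonzero class in
the relevant bidegree. Lemma \ref{trick} provides the lift.

Subtracting such lifts from $\xi$ leaves $\tau\xi'$, with $\xi'$ of bidegree
$(a+6,b-5)$. The reduction of $\xi'$ is a multiple of $\partial x_{a-1,b+1}$.
Subtracting once more leaves a multiple of an element of weight greater than $10$.
By \eqref{vanish}, such an element is divisible by all powers of $\tau$. Its
realisation is zero by Proposition \ref{Einf}.
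\end{proof}

\section{The homotopy groups of $\EG\wedge A_1$}\label{s4}

\subsection{The module structure}

We invert $\Delta^8$, which acts freely by Proposition \ref{Einf}, and let the
indices $b$ and $m$ run over all integers. Recall the coefficients \eqref{coef} and
the notation \eqref{bracket}. The integer $l$ is attached to each generator as in
(T3).

\begin{Theorem}\label{main}
One can choose the elements $x_{a,b}$, replace $\nu_2,\nu_4,\nu_6$ by odd
multiples, and add $\ovk^4$ to $B_3$ if necessary, so that the following hold in
$\pi_*N[\Delta^{-8}]$. Let $a\in J_b$, let $c\in\{0,1,2,3\}$ be the residue of $b$
modulo $8$, and put $b'=b+8l$ and $m'=5a+6b'$.
\begin{itemize}
\item[(1)] $\Delta^8x_{a,b}=x_{a,b+32}$, \ $\ovk x_{a,b}=x_{a+4,b}$ \ and \
$\eta_1x_{a,b}=x_{a+5,b}$.
\item[(2)] The elements $2$ and $D_4$ send $x_{a,b}$ to
$\sigma_{a,c}[a-1,b'+1]+\rho_{a,c}\,n_{m'}$.
\item[(3)] The elements $\eta$ and $\eta_4$ send $x_{a,b}$ to $[a-2,b'+2]$, plus
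$n_{m'+1}$ if $a=1$.
\item[(4)] The element $\nu_{2l}$ sends $x_{a,b}$ to $n_{m'+3}$ if $a\le3$, and to
zero otherwise. Moreover
\[ \nu_{2l}\,n_{48k+m}=\begin{cases}
n_{48(k+l)+m+3}&m=3,9,20,26,\\
[p,\,q+8(k+l)]&m=6,8,12,14,18,23,24,29,\end{cases} \]
where $5p+6q=m+4$ and $0\le p,q\le3$.
\item[(5)] The elements $\nu_1$ and $\nu_5$ send $x_{a,b}$ to $[a-4,b'+8]$, and
$\epsilon_1$ and $\epsilon_5$ send it to $[a-3,b'+8]$. For $\lambda=1$ there are
the following exceptions, together with their multiples by powers of $\Delta^8$:
\begin{align*}
\nu_1x_{a,8}&=x_{a+15,0},&\nu_1x_{a,16}&=x_{a+15,8}+x_{a+21,3},\\
\epsilon_1x_{a,8}&=x_{a+16,0},&\epsilon_1x_{a,16}&=x_{a+16,8}+x_{a+22,3}.
\end{align*}
\item[(6)] The element $\kappa_4$ sends $x_{a,b}$ to $\lambda x_{a+16,b+5}$ if
$c=3$, and to zero otherwise.
\item[(7)] The element $B_{2l+1}$ sends $x_{a,b}$ to $[3,b'+3]$ if $a=c=0$, and to
zero otherwise.
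\item[(8)] The elements $\epsilon$, $\epsilon_4$, $\kappa$, $B_{2l}$, $C_k$, and
$D_k$ for $k\ne4$, act as zero.
\end{itemize}
\end{Theorem}

Each $n_m$ is the product of some $x_{a,c}$ with $\nu_{2l}$ or $\nu\nu_{2l}$, up to
a power of $\Delta^8$. By graded commutativity, (1)--(8) therefore determine the
action of every generator on the $n_m$ as well. In view of \eqref{compare}, Theorem
\ref{main} implies Theorem \ref{thm:mod}.

\subsection{Products detected in local cohomology}

\begin{Proposition}\label{most}
For any choice of the elements $x_{a,b}$, statements \textup{(2)--(8)} hold, except
possibly for the following products and their multiples by powers of $\Delta^8$:
\begin{itemize}
\item[(i)] $\nu_{2l}x_{0,9}$ and $\nu_{2l}x_{1,11}$, where they hold modulo
$[2,8l+8]$ and $[3,8l+10]$ respectively;
\item[(ii)] $\nu_1$ or $\nu_5$ times $x_{a,b}$ with $a\le1$ and $c=0$, where they
hold modulo $[a+2,b'+3]$;
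\item[(iii)] $\epsilon_1$ or $\epsilon_5$ times $x_{0,b}$ with $c=0$, where they
hold modulo $[3,b'+3]$.
\end{itemize}
\end{Proposition}
\begin{proof}
Multiply the element of $\pi_{*,*}\Gamma\cT$ given by Lemma \ref{lifts} with a lift
of $x_{a,b}$ or $n_m$. The reduction of the product is computed by Proposition
\ref{pairing}, or else by \eqref{v1} and $(\partial z)x=\partial(zx)$. For example,
the reduction is $\partial x_{a-4,b+8}$ for $\nu_1x_{a,b}$. For $\kappa$ and
$\kappa_4$ it is $\lambda\,\partial x_{a-3,b'+5}$ when $c=3$. If $\lambda=1$ and
$c=3$, then $b\equiv3$ modulo $32$, so $[a-3,b+5]=0$ and
$[a-3,b+21]=x_{a+16,b+5}$.

Now apply Proposition \ref{real}. An error term can occur only in weights $3$ and
$4$. It is $[a+2,b'-1]$ for $\nu_{2l}$, and this vanishes unless $(a,c)=(0,1)$ or
$(1,3)$. For $b=1,3$ the formula holds by the definition of $n_m$, which leaves
(i). The error term is $[a+2,b'+3]$ for $\nu_1,\nu_5$ and $[a+3,b'+3]$ for
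$\epsilon_1,\epsilon_5$, which gives (ii) and (iii). For $\kappa,\kappa_4$ we have
$a=0$ and $c\le1$, so the error term $[3,b']$ is zero.

For (7) it remains to show that $\hat\delta x_{0,0}\ne0$. Otherwise
$B_7x_{0,0}=0$ by Proposition \ref{real}. The image of $B_7$ in
$\pi_{176}(T\wedge Y)$ is then $v_1y$ for some $y\in\pi_{174}(T\wedge Y)$. Apply
the $q$-expansion map $T\to KO[[q]]$ of \cite[Appendix A]{HL16}. The groups
$\pi_{174}$ and $\pi_{176}$ of $KO[[q]]\wedge Y$ are both $\F[[q]]$, and $v_1$ is a
coefficientwise isomorphism between them. As $c_4\Delta^7=q^7+\cdots$, the series
of $y$ vanishes to order exactly $7$.

On the other hand, this series can be read off after projecting $Y$ to
$\Sigma^2V(0)$, because $\pi_{174}(KO\wedge V(0))=0$. Since $\pi_{171}T=0$, the
projection of $y$ comes from $\pi_{172}T$. So the series of $y$ is the reduction
modulo $2$ of an integral modular form of weight $86$. Such a form is a combination
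of the $c_6c_4^{20-3k}\Delta^k$ with $k\le6$. Its reduction is zero or vanishes to
order at most $6$, a contradiction.
\end{proof}

\subsection{The remaining products}

Since $\pi_{47}T=0$, multiplication by $\ovk$ extends to a $T$-linear map
$k:\Sigma^{20}T/\nu_1\to T$. We fix one. Let $y$ be a homotopy class of a
$T$-module $X$ with $\nu_1y=0$. Lift $y$ to the top cell of $T/\nu_1\wedge_TX$,
apply $k$, and call the result $y^+$. It lies in $\langle\ovk,\nu_1,y\rangle$.

If $\theta\in\pi_*T$ has degree congruent to $3$ modulo $24$, then $\theta\ovk=0$
by (T4). So $\theta k$ factors through the top cell of $T/\nu_1$. This defines an
element $\theta^+\in\pm\langle\theta,\ovk,\nu_1\rangle$, which we fix once for all
versions of $A_1$. Both operations raise the degree by $48$, and by construction
\begin{equation}\label{shuffle}
\theta\,y^+=\theta^+y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
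We must make the choices, prove (1), and treat cases (i)--(iii) of Proposition
\ref{most}.

\medskip\noindent
\emph{Step 1: the products \textup{(i)}.} We have $h_2g=0$ and
$d_2(w_2)=\alpha\beta g$. There are no crossing differentials, because $\Ext(T)$
vanishes in negative weights. By Moss's theorem \cite{Mos70},
$\langle\nu,\ovk,\nu_1\rangle$ contains an element detected by $h_2w_2$. Its
indeterminacy has higher weight, so we may take $\nu_2=\nu^+$.

Let $y=x_{a,c}$ with $a\le1$, $c\le3$ and $\nu_1y=0$. Then $\nu y^+=\nu_2y$ has
weight $a+3$. Hence $y^+$ has weight at most $a$, and is detected by $x_{a,c+8}$.
This applies to $x_{0,0}$, as $\pi_{27}N=0$. So
$\nu_2^+x_{0,0}=\nu_2x_{0,0}^+$ has weight $3$, and we may take $\nu_4=\nu_2^+$. In
the same way we may take $\nu_6=\nu_4^+$.

By Proposition \ref{most}, $\nu_1x_{0,1}=0$, and $\nu_1x_{1,3}=0$ if $\lambda=0$.
Choose $x_{0,9}=x_{0,1}^+$ and, if $\lambda=0$, choose $x_{1,11}=x_{1,3}^+$. Then
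\eqref{shuffle} gives the products (i) for $l\le2$. For $l=3$ the error terms
$[2,32]$ and $[3,34]$ are zero.

\medskip\noindent
\emph{Step 2: the elements $x_{0,8}$ and $x_{1,8}$.} Let $\iota\in\pi_0C_\eta$ be
the bottom cell, and let $\omega\in\pi_5C_\eta$ be a lift of $\nu$. Since
$\pi_1N=0$, the element $x_{0,0}$ extends to a map $f:C_\eta\to N$. From
$\eta\omega=\iota\nu^2$ we get $f\omega\neq0$, so $f\omega=x_{1,0}$. As
$\ovk x_{1,0}\ne0$, (T4) gives $\ovk\omega=\iota\eta_1$ in $\pi_*(T\wedge C_\eta)$.

We claim that $\nu_1f=0$ in $\pi_{27}(N\wedge DC_\eta)$. In this stem the Adams
$\E_2$-term is concentrated in filtration $6$, where it comes from $n_{29}$. So it
suffices to show that $\alpha\beta f=0$ in $\Ext$. In $R\otimes\H^*C_\eta$ the
class of $f$ is $1\otimes1$. By Lemma \ref{ops} and \eqref{bdry},
\[ \beta\,\alpha(1\otimes1)=y_1^2y_3\beta\otimes1
   =d\bigl(y_2^2y_3^3\otimes1+y_3^5\otimes s\bigr). \]
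This proves the claim. Choose $x_{0,8}=f^+\iota$ and $x_{1,8}=f^+\omega$. These are
choices of $x_{0,0}^+$ and $x_{1,0}^+$, and
\begin{equation}\label{compat}
\ovk x_{1,8}=\eta_1x_{0,8}.
\end{equation}

\noindent
\emph{Step 3: proof of \textup{(1)}.} The formulas hold in $\E_\infty$. They hold
in homotopy whenever there is no class of higher filtration in the target stem. By
Proposition \ref{Einf}, for $0\leq b<32$ this leaves only the products landing in
column $8$, and those landing on $x_{5,b},x_{6,b},x_{9,b}$ for $b=10,11$.

For $b=10,11$, choose $x_{5,b}=\ovk x_{1,b}$, $x_{6,b}=\eta_1x_{1,b}$ and
$x_{9,b}=\ovk^2x_{1,b}$. The difference $\eta_1x_{4,b}-x_{9,b}$ is a multiple of
$x_{21,b-10}=\eta_1x_{16,b-10}$. We remove it by changing $x_{4,b}$.

For column $8$, put $\mathbf u=\boldsymbol\eta_1/\mathbf g\in\pi_{*,*}L\cT$. By
Lemma \ref{LT}, $\mathbf u^4=\mathbf g$. The class $x_{a,8}$ has two lifts to
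$\pi_{*,*}\cN$, which differ by $\tau\mathbf x_{a+6,3}$. By \eqref{tors} they map
bijectively onto its two lifts to $\pi_{*,*}L\cN$. Let $\mathbf x_{a,8}$ be the
one that maps to $\mathbf u^a\mathbf x_{0,8}$. The resulting elements satisfy (1).
For $a=1$ this agrees with Step 2, by \eqref{compat} and $\ovk x_{7,3}\ne0$.

\medskip\noindent
\emph{Step 4: the products \textup{(ii)}.} If $\lambda=0$, then
$\nu_1^+x_{0,0}=\nu_1x_{0,8}=x_{15,0}$ by Proposition \ref{most}, since
$[2,11]=0$. Hence $\nu_1^+=\eta_1^3$ by (T4). Next,
$(\eta_1^3)^+x_{0,0}=\eta_1^3x_{0,8}=x_{15,8}$ is nonzero, while $2\nu_5x_{0,0}=0$
by (2). So $(\eta_1^3)^+$ is an odd multiple of $\nu_5$. Finally,
$\nu_5^+\in\pi_{171}T=0$. For $a\le1$ and every version of $A_1$, Step 2 and
\eqref{shuffle} now give
\[ \nu_1x_{a,0}=0,\quad \nu_1x_{a,8}=x_{a+15,0},\quad
   \nu_5x_{a,0}=x_{a+15,8},\quad \nu_5x_{a,8}=0. \]

Let $\lambda=1$. Then $\nu_1x_{a+6,3}=[a+2,11]=x_{a+15,0}$, so
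$y=x_{a,8}+x_{a+6,3}$ is killed by $\nu_1$. We obtain
\[ \nu_1y^+=\eta_1^3y=x_{a+15,8}+x_{a+21,3},\qquad \nu_5y^+=0. \]
The only generators in the stem of $y^+$ are $x_{a,16}$ and, for $a=0$, the element
$x_{18,1}$. The latter is killed by $\nu_1$ and $\nu_5$. So the same two formulas
hold for $x_{a,16}$. This proves (5) for $\nu_1$ and $\nu_5$.

\medskip\noindent
\emph{Step 5: the products \textup{(iii)}.} Let $t\in\{1,5\}$. By (T4),
$\nu_t\omega=\iota\epsilon_t'$ for a unique element
$\epsilon_t'\in\langle\eta,\nu,\nu_t\rangle$, and this element is torsion. Applying
$f$ and $f^+$ gives
\[ \epsilon_t'x_{0,b}=\nu_tx_{1,b}\qquad(b=0,8). \]
For each $t$, one of these products is nonzero by Step 4. So
$\epsilon_t'=\epsilon_t$ by (T4), and (5) follows for $b=0,8$.

It remains to treat $x_{0,16}$ for $\lambda=1$. For $\epsilon_5$ the error term
$[3,35]$ is zero. For $\epsilon_1$, extend $\nu_1$ to a map
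$h:\Sigma^{27}T/\nu\to T$. Let $\tilde\eta$ and $\tilde\kappa$ be lifts of $\eta$
and $\ovk$ to the top cell of $T/\nu$. Then
$h\tilde\eta\in\langle\nu_1,\nu,\eta\rangle=\{\epsilon_1\}$. By (1) and (3),
$\eta x_{0,16}=x_{17,2}=\ovk^2x_{9,2}$. Hence
$\tilde\eta x_{0,16}-\tilde\kappa\,\ovk x_{9,2}$ comes from some
$z\in\pi_{101}N=\{0,x_{1,16}\}$. Since $(h\tilde\kappa)\ovk\in\pi_{71}T=0$,
applying $h$ gives $\epsilon_1x_{0,16}=\nu_1z$. The left side is nonzero by
Proposition \ref{most}. So it equals $\nu_1x_{1,16}=x_{16,8}+x_{22,3}$.
\end{proof}

\subsection{The additive structure}

\begin{proof}[Proof of Theorem \ref{thm:add}]
By Theorem \ref{main}(2) and (4), the following list contains all nonzero doubles
of generators in stems $0$ to $191$.
\[
\begin{array}{l|l|l}
\text{relation}&\text{stems}&\text{condition}\\ \hline
2x_{0,1}=n_6,\quad 2x_{0,9}=n_{54},\quad 2n_{153}=x_{21,8}&6,\ 54,\ 153&i=1\\
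2n_{105}=x_{21,0}&105&i=1,\ \lambda=0\\
2x_{1,3}=n_{23},\quad 2n_{122}=x_{22,2},\quad 2n_{170}=x_{22,10}&23,\ 122,\ 170&j=0\\
2x_{1,11}=n_{71}&71&j=0,\ \lambda=0\\
2x_{1,10}=x_{13,0},\quad 2x_{4,10}=x_{16,0}&65,\ 80&\lambda=1\\
2x_{0,16}=x_{18,1},\quad 2x_{3,16}=x_{21,1}&96,\ 111&\lambda=1
\end{array}
\]
For instance, $2n_{153}=\nu_6\cdot2x_{0,1}=i\,\nu_6n_6=i\,[2,24]$. Each stem
contains at most one of these relations, and all the right-hand sides have order
$2$. The theorem follows from \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
The cyclic gaps between the stems listed in Theorem \ref{thm:add} distinguish
$A_1[01]$ and $A_1[10]$ from all other versions. The only shift modulo $192$ that
carries the list for $A_1[00]$ to the list for $A_1[11]$ is $-17$. But $r(71)=3$
and $r(54)=2$ for these versions. The last claim follows because
$\EG\wedge A_1\simeq\EG\wedge L_{K(2)}A_1$.
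\end{proof}

\begin{Remark}
Duality was not used above, and it provides a check. The Spanier--Whitehead dual of
$A_1[ij]$ is $\Sigma^{-6}A_1[1-j,1-i]$. The Brown--Comenetz duality for $tmf$
\cite{BR21,BGR} therefore pairs stem $m$ for the first spectrum with stem $176-m$
for $A_1[1-j,1-i]$. The table in Theorem \ref{thm:add} has exactly this symmetry.
\end{Remark}

\end{document}
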